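\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\BD}{\mathbf D}
\newcommand{\BM}{\mathbf M}
\newcommand{\BT}{\mathbf T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\les}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
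\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density of states for bounded potentials]
{Two-term asymptotics of the integrated density of states of Schr\"odinger operators with arbitrary bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-term high-energy asymptotic formula for the integrated density of states of $H=-\Delta+b$ in $\R^d$, $d\ge2$, for every real bounded potential $b$. If $d\ge4$, or if $b$ has bounded second derivatives, the remainder is $O(\la^{d/2-2+\de})$ for every $\de>0$. The exponent $d/2-2$ cannot be lowered by adding further terms, even for smooth ergodic potentials. We also prove the Bethe--Sommerfeld conjecture for all bounded periodic potentials in dimensions $4$, $5$ and $6$.
\end{abstract}

\maketitle

\section{Introduction}

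Let
\begin{equation}\label{eq:H}
H=-\Delta+b
\end{equation}
act in $L_2(\R^d)$, $d\ge2$, where $b$ is real, measurable and bounded. The diagonal value $N(\la;\bx)$ of the kernel of the spectral projection $E_\la(H)$ is the {\it local density of states} (LDS). Its mean over $\bx$ is the {\it integrated density of states} (IDS) $N(\la)$. For $b=0$ we have $N(\la)=C_d\la^{d/2}$, where $(2\pi)^dC_d$ is the volume of the unit ball. In general, the variational principle gives
\begin{equation}\label{eq:trivial}
N(\la)=C_d\la^{d/2}+O(\la^{d/2-1}),\qquad\la\to\infty.
\end{equation}

Much more is true if $b$ has a rigid structure. Parnovski and Shterenberg \cite{PS1} obtained the complete expansion
\begin{equation}\label{eq:complete}
N(\la)\sim\la^{d/2}\Bigl(C_d+\sum_{j\ge1}a_j\la^{-j}\Bigr),\qquad a_1=-\frac d2C_d\,\BM b,
\end{equation}
where $\BM b$ is the mean of $b$. Their result covers smooth periodic potentials, generic quasi-periodic ones, and almost-periodic ones satisfying certain Diophantine and approximation conditions. In \cite{PS2} they extended it to the LDS and conjectured that no structure is needed: it should be enough that $b$ is bounded with all its derivatives. This leads to the question of how much of \eqref{eq:complete} holds for all potentials.

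Our first result is that for $d\ge4$, {\it every} bounded $b$ and every $\de>0$,
\begin{equation}\label{eq:intro}
N(\la)=C_d\la^{d/2}+a_1\la^{d/2-1}+O(\la^{d/2-2+\de}).
\end{equation}
The constant depends on $b$ only through $\|b\|_\infty$. Thus, up to the factor $\la^\de$, the two-term formula is as accurate for an arbitrary measurable potential as it is for a constant one. For $d=2,3$ we prove \eqref{eq:intro} when $b$ has bounded second derivatives, and a two-term formula with a larger remainder when $b$ is only bounded. This includes all almost-periodic potentials, whatever their frequencies, and all bounded ergodic random potentials, whatever their distribution and correlations.

The second result is that the general theory stops at this order. In each dimension we construct a smooth ergodic potential whose IDS grows by $\la^{d/2-2-o(1)}$ across a sequence of intervals of length $O(\la^{-\infty})$.

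The third result concerns periodic operators. We show that for $d=4,5,6$, any lattice of periods and any bounded potential, the spectrum of $H$ contains a half-line. This is the Bethe--Sommerfeld conjecture without regularity assumptions.

Let us describe the earlier work. For $d=1$, complete expansions were found in \cite{SS} for periodic potentials, and the conjecture of \cite{PS2} was proved in \cite{GPS}. For $d\ge2$ and smooth periodic $b$, Helffer and Mohamed \cite{HM} obtained two terms with the remainder $O(\la^{(d-3)/2+\de})$; see also Karpeshina \cite{Kar}. These results were followed by \cite{PS1,PS2}. For general almost-periodic potentials, even smooth ones, the best published estimate known to us is \eqref{eq:trivial}, see \cite{Shu}. We understand that examples in which the expansion of the LDS fails for $d\ge2$ have been announced in lectures by the authors of \cite{GPS}. We claim no priority for the failure of complete expansions as such; the purpose of our example is to match the exponent in \eqref{eq:intro}.

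The closest result that needs no structure is the Lieb--Thirring inequality at positive density of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. It bounds the error of first-order perturbation theory for $\int^\la N$ by a quantity quadratic in $b$. Passing from this to $N$ by monotonicity gives only \eqref{eq:trivial}, whereas \eqref{eq:intro} is an almost quadratic bound for $N$ itself. By scaling, \eqref{eq:intro} is also a statement about weak coupling at a fixed energy. For the weak disorder problem in random lattice models see \cite{HKS,FH}.

The Bethe--Sommerfeld conjecture was proved in \cite{PoSk,DT} for $d=2$, in \cite{Skr} for $d=3$, in \cite{HM} for $d\le4$, and in \cite{Par} for all $d$; see also \cite{Vel}. For $d\ge4$ and general lattices, all the published proofs known to us need some regularity of the potential.

Now we explain the method. The gauge transform of \cite{PS1,PS2} is not available, because every direction may be resonant. The wave equation does not suffice either. Even a smooth potential can turn a ray around within a distance of order $\la$, while \eqref{eq:intro} requires control up to the distance $\la^{3/2}$. So we do not follow individual waves. Instead, we bound the {\it number} of states that change direction.

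A sum rule reduces \eqref{eq:intro} to a Hilbert--Schmidt estimate for the commutator of the momentum with the resolvent (Lemma \ref{lem:main}). This estimate says that, in total, a potential cannot transfer momentum much faster than the Fermi golden rule predicts. We need it far outside the region where the Born series converges.

We first prove such an estimate for a one-way equation, in which one of the coordinates serves as time. The density of a freely evolving operator satisfies a quantum version of the velocity averaging lemma; see \cite{GLPS} for the classical lemma and \cite{CHP} for quantum estimates of this kind. By induction on scales we show that this remains true in the presence of a potential, with an error controlled by the rate $F$ of momentum transfer. On the other hand, the averaging lemma bounds that rate by essentially $F^{1/2}$. Hence $F$ is essentially bounded (Theorem \ref{th:F}). This is the main idea of the paper.

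A Hilbert--Schmidt bound is too weak for comparing the one-way equation with $H$, since trapped states can build up resonantly. The second idea is that a large change of direction requires crossing many barriers in momentum space one after another. This places the corresponding operator in Schatten classes of arbitrarily small index, so it is negligible outside a subspace of controlled dimension (Lemma \ref{lem:cross}). The effect of such a subspace on the IDS is bounded in terms of its dimension alone.

Section 2 contains the precise statements. In Section 3 we rescale the problem and state the two lemmas to which it reduces. Sections 4 and 5 deal with the one-way equation, and in Section 6 we return to $H$. In Section 7 we complete the proofs and construct the example.

\section{Notation and Main Results}

Let $\Lambda_j$ be cubes whose sides tend to infinity, such that the limits
\begin{equation}\label{eq:defN}
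\BM b=\lim_{j\to\infty}\frac1{|\Lambda_j|}\int_{\Lambda_j}b\,d\bx,\qquad
N(\la)=\lim_{j\to\infty}\frac1{|\Lambda_j|}\int_{\Lambda_j}N(\la;\bx)\,d\bx
\end{equation}
exist. Here $N(\la)=N(\la;H)$ is right-continuous, and convergence is required at its points of continuity. By Helly's theorem, such cubes exist for every bounded $b$. For periodic and almost-periodic potentials, and almost surely for ergodic ones, the cubes $[-j,j]^d$ will do, and $N$ is the usual IDS, see \cite{Shu,PF}. We put
\begin{equation}\label{eq:sigma}
\sigma:=\max\Bigl(0,\frac{4-d}4\Bigr),\qquad
\alpha:=\frac2{1+\sigma}=\begin{cases}4/3,&d=2,\\ 8/5,&d=3,\\ 2,&d\ge4.\end{cases}
\end{equation}

\begin{thm}\label{th:main}
Let $d\ge2$ and let $b\in L_\infty(\R^d)$ be real. Then for every $\de>0$ and $\la\ge1$,
\begin{equation}\label{eq:main}
\Bigl|N(\la)-C_d\la^{d/2}+\frac d2C_d(\BM b)\la^{d/2-1}\Bigr|\le C\la^{d/2-\alpha+\de},
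\end{equation}
where $C$ depends only on $d$, $\de$ and a bound for $\|b\|_\infty$. If the second derivatives of $b$ are bounded, then \eqref{eq:main} holds with $\alpha=2$ for $d=2,3$ as well, with $C$ depending also on their bound.
\end{thm}

Since $N$ is constant on spectral gaps, we obtain the following.

\begin{cor}
For any real bounded $b$, a spectral gap of $H$ with lower end $\la\ge1$ has length $O(\la^{1-\alpha+\de})$. In particular, the length is $O(\la^{-1+\de})$ if $d\ge4$.
\end{cor}

Note that there may be infinitely many gaps, even for almost-periodic $b$, see \cite{DFG}.

\begin{thm}\label{th:sharp}
For each $d\ge2$ there are an ergodic family of potentials, bounded with all derivatives uniformly over the family, and a sequence $\la_j\to\infty$ such that
\[
N(\la_j+\la_j^{-j})-N(\la_j-\la_j^{-j})\ge\la_j^{d/2-2-1/j}.
\]
Consequently, $N-\tilde N=O(\la^{d/2-2-\de})$ is false for every $\de>0$ and every function $\tilde N$ whose derivative is polynomially bounded at infinity.
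\end{thm}

\begin{thm}\label{th:BS}
Let $4\le d\le6$, and let $b\in L_\infty(\R^d)$ be real and periodic with respect to an arbitrary lattice. Then the spectrum of $H$ contains a half-line.
\end{thm}

\begin{rem}
1. By scaling, the first statement of Theorem \ref{th:main} is equivalent to
\[
N(1;-\Delta+\ep b)=C_d(1-\ep\,\BM b)^{d/2}+O(\ep^{\alpha-\de}),\qquad\ep\to0,
\]
uniformly over all $b$ with $|b|\le1$.

2. We do not know whether one can take $\de=0$, or whether the third term of \eqref{eq:complete} holds with the remainder $o(\la^{d/2-2})$ for all smooth potentials. We do not claim that the exponents $4/3$ and $8/5$ are optimal. The potentials in Theorem \ref{th:sharp} are not uniformly almost-periodic.
\end{rem}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. For vectors and operators, $O(\cdot)$ refers to the norm. Both the $L_2$-norm and the operator norm are denoted by $\|\cdot\|$. For $0<p\le2$, $\|\cdot\|_p$ is the Schatten (quasi-)norm, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Finally, $\BD=-i\nabla$ and $H_0=-\Delta$.

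\section{More notation and reduction to weak coupling}

Put $\rho=\sqrt\la$, $\ep=\rho^{-2}$ and $V(\bx)=\ep b(\bx/\rho)$. Then
\begin{equation}\label{eq:scale}
N(\la;H_0+b)=\rho^dN(1;H_0+V).
\end{equation}
From now until the end of Subsection 7.1, $H=H_0+V$, where $V$ is real, $\|V\|_\infty\ll\ep$, and $\ep$ is small. We put $G=G(z)=(H-z)^{-1}$ and $G_0=(H_0-z)^{-1}$.

Let $T=2^L$ be the power of two with $\ep^{-3}\le T<2\ep^{-3}$. We write $f\les g$ if $f\le C_\de T^\de g$ for every $\de>0$. In a statement asserting that a decomposition with such bounds exists, the decomposition may depend on $\de$. Note that powers of $L$ are $\les1$.

Suppose that $V$ is periodic with respect to a lattice $\Gamma$, with dual lattice $\Gamma^\dagger$. Let $n(\la;\bk)$ be the number of eigenvalues of the Floquet fibre $H(\bk)$ not exceeding $\la$. For $\bg\in\Gamma$ put
\begin{equation}\label{eq:Ngamma}
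N_{\bg}(\la;H):=(2\pi)^{-d}\int_{\R^d/\Gamma^\dagger}\cos\lu\bg,\bk\ru\,n(\la;\bk)\,d\bk.
\end{equation}
For $\bg=0$ this is the IDS.

\begin{lem}\label{lem:per}
Let $V$ be $\Gamma$-periodic with mean zero. The following estimates hold with constants independent of $\Gamma$.

(i) $|N(1;H)-C_d|\les\ep^{2/(1+\sigma)}$. If $\hat V$ is supported in $\{|\bxi|\le1/2\}$, then $\sigma$ can be replaced by $0$.

(ii) If $d\ge4$, $\bg\in\Gamma$ and $|\bg|\le\ep^{-1}$, then $|N_{\bg}(1;H)-N_{\bg}(1;H_0)|\les\ep^2+\ep^3|\bg|^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Lemma \ref{lem:per}]
It is enough to consider large $\la$. Suppose first that $b$ is periodic. After shifting $\la$ we may assume that $\BM b=0$, and then \eqref{eq:main} follows from \eqref{eq:scale} and (i).

If $b$ has bounded second derivatives, take a real even $\phi\in C_0^\infty(\{|\bxi|<1/4\})$ equal to $1$ near the origin, and put $b'=\phi(\BD/\rho)b$. Then $\|b-b'\|_\infty\le C\la^{-1}$, so $N(\la;H_0+b)$ lies between the two numbers $N(\la\pm C\la^{-1};H_0+b')$. The second statement of (i) applies to both of them.

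For general $b$, multiply it by a cut-off with bounded derivatives that is supported inside $\Lambda_j$ and equals $1$ at the points of $\Lambda_j$ at distance at least $1$ from the boundary. Let $b_j$ be the periodic extension of the product. Then $\BM b_j\to\BM b$. By the Feynman--Kac formula, the Laplace transforms of $dN(\cdot;H_0+b_j)$ converge to that of $dN$. Hence $N(\la;H_0+b_j)\to N(\la)$ at the points of continuity. The estimates for $b_j$ are uniform in $j$, so they pass to the limit, and they extend to all $\la$ by right-continuity.
\end{proof}

Lemma \ref{lem:per} will be derived in Section 7 from the following statement, in which no periodicity is assumed.

\begin{lem}\label{lem:main}
Let $V\in L_2(\R^d)$ be real, $\|V\|_\infty\ll\ep$, and $\ep^2\le\eta\le1$. Fix $f\in C_0^\infty(\R^d)$ that coincides with one of the coordinate functions for $|\bxi|\le4$. Then
\begin{equation}\label{eq:comm}
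\|[f(\BD),G(1+i\eta)]\|_2^2\les\eta^{-2-\sigma}\|V\|^2.
\end{equation}
If $\hat V$ is supported in $\{|\bxi|\le1\}$, then $\sigma$ can be replaced by $0$.
\end{lem}

We shall measure a compact operator $X$ with singular values $s_j$ by
\[
\nu(X):=\sum_j\min(s_j,1)^2=\min_K\bigl(\rank K+\|X-K\|_2^2\bigr).
\]
These two expressions give
\begin{equation}\label{eq:nu}
\begin{gathered}
\nu(X_1+\dots+X_m)\le m\sum_j\nu(X_j),\qquad \nu(AXB)\le\max(1,\|A\|\|B\|)^2\nu(X),\\
\|X\|_2^2\le\max(1,\|X\|)^2\nu(X).
\end{gathered}
\end{equation}
They also give $\nu(X)\le\sum_{i,j}\nu(X_{ij})$ for a block matrix $X=(X_{ij})$. Besides this, we use the fact that if $A$ is bounded from a Hilbert space to $L_\infty$ and $W\in L_2$, then
\begin{equation}\label{eq:HS}
\|WA\|_2\le\|W\|\,\|A\|_{\to L_\infty}.
\end{equation}

Sections 4--6 contain the proof of Lemma \ref{lem:main}.

\section{Momentum transfer for the one-way equation}

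\subsection{The equation}
Put $n=d-1$. We write $\bx=(t,y)\in\R\times\R^n$, $\bxi=(\tau,\xi)$ and $\BD=(D_t,D)$. Fix a smooth real radial function $h$ on $\R^n$ with positive definite Hessian, such that
\[
h(\xi)=-\sqrt{1-|\xi|^2}\quad\text{for }|\xi|\le0.96
\]
and $h(\xi)=c_1|\xi|^2+c_2$ for $|\xi|\ge1$. Fix also a smooth real radial function $\theta$, supported in the unit ball, with $\theta=(2|h|)^{-1/2}$ for $|\xi|\le0.96$. We often write $h,\theta$ for $h(D),\theta(D)$, and similarly for other multipliers.

For real $V\in L_2(\R^d)$ we have $\|\theta V(t)\theta\|_2\ll\|V(t)\|$, where $V(t)=V(t,\cdot)$. So the Dyson series defines the unitary propagator $U(t,s)=U_V(t,s)$ of the equation
\begin{equation}\label{eq:oneway}
i\partial_tv=(h+\theta V(t)\theta)v
\end{equation}
in $L_2(\R^n)$. In this section $V$ need not be small or bounded.

Fix a non-negative $\mu\in L_1(\R)$ and put $\mu(J)=\int_J\mu$. We call a real $V$ {\it admissible} if $\|V(t)\|^2\le\mu(t)$ for almost all $t$. The set of admissible potentials is convex. With $U=U(t,s)$ and $U_0=e^{-i(t-s)h}$, we put, for $a,p\in\R^n$,
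\[
X_a:=e^{i\lu a,D\ru}U-Ue^{i\lu a,D\ru},\qquad
Y_p:=e^{i\lu p,y\ru}U-U\,U_0^*e^{i\lu p,y\ru}U_0.
\]
These operators measure how far the momentum and the position deviate from their free evolution. Their Hilbert--Schmidt norms are subadditive in $a$ and $p$ respectively.

\begin{defn}\label{def:F}
Let $F\ge1$ be the least number such that
\[
\|X_a\|_2^2\le F\mu(J)/Q,\qquad \|Y_p\|_2^2\le F\mu(J)/Q
\]
for all admissible $V$, all intervals $J$ with $|J|\le T$, all $s,t\in J$, and all $0<Q\le1$, $|a|\le Q^{-1}$, $|p|\le(Q|J|)^{-1}$.
\end{defn}

Both operators vanish for $V=0$, and $\|U-U_0\|_2^2\ll|J|\mu(J)$. Hence $F\ll T$; in particular, $F$ is finite.

\begin{thm}\label{th:F}
We have $F\les1$, uniformly in $\mu$.
\end{thm}

\subsection{An averaging lemma}
For an operator $A$ in $L_2(\R^n)$, let $A^+$ be its adjoint and $A^-$ its transpose. The sign $+$ will describe forward scattering, and the sign $-$ backscattering.

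Let $I$ be an interval with $|I|\le T$, let $t_0\in I$, and let $Z$ be a Hilbert--Schmidt operator with $\|Z\|\le1$. For an admissible $V$ put
\[
Z^\pm(t):=U(t,t_0)\,Z\,U(t,t_0)^\pm.
\]
Fix smooth functions $\theta_1,\theta_2$ supported in the unit ball. Let $\varrho^\pm(t,y)$ be the restriction to the diagonal of the kernel of $\theta_1Z^\pm(t)\theta_2$. Then for $W\in L_2(\R^d)$,
\begin{equation}\label{eq:dual}
\Tr\Bigl(Z\int_IU(t,t_0)^\pm\theta_2W(t)\theta_1U(t,t_0)\,dt\Bigr)=\int_I\int_{\R^n} W\varrho^\pm\,dy\,dt.
\end{equation}

\begin{lem}\label{lem:av}
For $0<Q\le1$ we have
\begin{equation}\label{eq:av+}
\int_I\|\min(1,|D|/Q)\varrho^+(t)\|^2dt\les Q^{-1}\|Z\|_2^2+Q^{-2}F\mu(I).
\end{equation}
If $|I|\ge1$, then also
\begin{equation}\label{eq:av-}
\int_I\|\varrho^-(t)\|^2dt\les|I|^\sigma\|Z\|_2^2+|I|^{2\sigma}F\mu(I).
\end{equation}
The constants do not depend on $F$ or $\mu$.
\end{lem}

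\begin{proof}
We fix the sign and write $Z(t)$ for $Z^\pm(t)$. Represent kernels in the form
\[
Z(y,y')=(2\pi)^{-n}\iint e^{i\lu\xi,y\ru-i\lu\xi-k,y'\ru}\hat Z(\xi,k)\,d\xi\,dk,
\]
so that $\|\hat Z\|=\|Z\|_2$. Multiplication of the kernel by $y-y'$ acts on $\hat Z$ as $i\nabla_\xi$, and
\begin{equation}\label{eq:rhohat}
\hat\varrho(k)=c\int\theta_1(\xi)\theta_2(\xi-k)\hat Z(\xi,k)\,d\xi.
\end{equation}
The free evolution multiplies $\hat Z$ by $e^{-it\Phi}$, where $\Phi=h(\xi)\mp h(\xi-k)$. Put $\xi'=\pm(\xi-k)$ and $q=\xi-\xi'$. Thus $q=k$ for the sign $+$, and $q=2\xi-k$ for the sign $-$. In both cases $\nabla_\xi\Phi=\nabla h(\xi)-\nabla h(\xi')$.

Let $\psi$ be a smooth function supported in a small ball $B$ centred at a point $q_0$ with $1\le|q_0|\le4$, and let $u=q_0/|q_0|$. The Hessian of $h$ is bounded and uniformly positive. So, if the radius of $B$ is a small enough constant,
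\begin{equation}\label{eq:trans}
\lu u,\nabla_\xi\Phi\ru\asymp Q\quad\text{whenever }q/Q\in B.
\end{equation}
Put $x=\lu u,y-y'\ru$ and $\omega_R=(1+ix/R)^{-1}$. Define $\CL_RZ$ by multiplying $\hat Z$ by $\psi(q/Q)$ and then multiplying the resulting kernel by $\omega_R$. We are going to estimate
\[
e(R):=\frac QR\int_I\|\CL_RZ(t)\|_2^2\,dt.
\]

{\it Step 1: the free evolution.} We claim that for all $m\ge1$ and $R>0$,
\begin{equation}\label{eq:free}
\int_{|t|\le R/Q}\|\CL_{R/m}e^{-it\Phi}Z\|_2^2\,dt\ll\frac R{mQ}\|\CL_RZ\|_2^2.
\end{equation}
It is enough to prove this for fixed $k$ on each line in the $\xi$-space parallel to $u$. If $r$ is the coordinate on the line, then $x=i\partial_r$. The part of the line where $q/Q\in B$ is connected. We may therefore change $\Phi$ outside this part so that $\Phi'\asymp Q$ on the whole line; this does not affect \eqref{eq:free}.

Changing the variable from $r$ to $\Phi$ and using Plancherel's theorem in $t$, we get
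\[
\int_\R\Bigl|\int e^{ixr-it\Phi(r)}g(r)\,dr\Bigr|^2dt\ll Q^{-1}\|g\|^2
\]
for each $x\in\R$. This is the usual local smoothing estimate, cf.\ \cite{KPV}. Integration against $|\omega_{R/m}|^2dx$ gives
\begin{equation}\label{eq:smooth}
\int_\R\|\omega_{R/m}e^{-it\Phi}g\|^2dt\ll\frac R{mQ}\|g\|^2.
\end{equation}
Now let $g=\omega_R\psi(q/Q)\hat Z$, so that $\psi(q/Q)\hat Z=(1+ix/R)g$. Since $e^{-it\Phi}x=(x-t\Phi')e^{-it\Phi}$, we have
\[
\omega_{R/m}e^{-it\Phi}(1+ix/R)g=\frac1me^{-it\Phi}g+\omega_{R/m}e^{-it\Phi}\Bigl(1-\frac1m-\frac{it\Phi'}R\Bigr)g.
\]
The first term contributes $O(R\|g\|^2/(Qm^2))$ to \eqref{eq:free}. For the second term we apply \eqref{eq:smooth} to $g$ and to $\Phi'g/Q$, and use $|t|Q/R\le1$. This proves \eqref{eq:free}.

{\it Step 2: passing from $R$ to $R/m$.} Suppose that $I$ is divided into intervals $J$ of length $R/Q$. We have
\[
\psi(q/Q)=c\int\hat\psi(a)e^{i\lu a,q\ru/Q}da,\qquad
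\omega_{R/m}=\int_0^\infty e^{-r}e^{-irmx/R}dr.
\]
Hence $\CL_{R/m}$ is an integral, with the weight $c\hat\psi(a)e^{-r}$, of maps $Z\mapsto A_1ZA_2^\pm$. Each $A_j$ has the form $e^{i\lu p_j,y\ru}e^{i\lu a_j,D\ru}$ with $|a_j|=|a|/Q$ and $|p_j|=rm/(Q|J|)$. Let $s,t\in J$ and $U=U(t,s)$. By Definition \ref{def:F} and subadditivity,
\[
\|A_jU-UU_0^*A_jU_0\|_2\ll(1+|a|+rm)\bigl(F\mu(J)/Q\bigr)^{1/2}.
\]
In $A_1Z(t)A_2^\pm=(A_1U)Z(s)(A_2U)^\pm$ we replace each $A_jU$ by $UU_0^*A_jU_0$, and estimate the error using $\|Z(s)\|\le1$. The unitary factor $UU_0^*$ does not depend on $a$ or $r$. So after integration we obtain
\[
\|\CL_{R/m}Z(t)\|_2\le\|\CL_{R/m}e^{-i(t-s)\Phi}Z(s)\|_2+Cm\bigl(F\mu(J)/Q\bigr)^{1/2}.
\]
Square this, integrate over $t\in J$ using \eqref{eq:free}, average over $s\in J$, and sum over $J$. The result is
\begin{equation}\label{eq:step}
e(R/m)\le Ce(R)+Cm^3F\mu(I)/Q,
\end{equation}
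where $C$ does not depend on $m$.

{\it Step 3: iteration.} For $R\ge Q|I|$ it is clear that $e(R)\ll\|Z\|_2^2$. Take an integer $m\ge2$ with $m\asymp T^\de$, and apply \eqref{eq:step} to $R_j=Q|I|m^{-j}$. We reach $R_j\le1$ in $O(1/\de)$ steps. Since $|\omega_R|$ increases with $R$, we have $e(R)\le me(R_j)$ for $R_{j+1}\le R\le R_j$. As $\de$ is arbitrary,
\begin{equation}\label{eq:eR}
e(R)\les\|Z\|_2^2+F\mu(I)/Q\quad\text{for all }R\ge1.
\end{equation}

{\it Step 4: the density.} Let $\varrho_{\psi,Q}$ be given by \eqref{eq:rhohat} with the extra factor $\psi(q/Q)$. For any $g\in C_0^\infty(\R^n)$, integration by parts gives
\[
\Bigl|\int g\,\psi(q/Q)\hat Z\,d\xi\Bigr|\le\bigl(\|g\|+R^{-1}\|\nabla g\|\bigr)\|\widehat{\CL_RZ}(\cdot,k)\|.
\]
For the sign $+$ we take $g=\theta_1(\xi)\theta_2(\xi-k)$ and $R=1$. For the sign $-$ we multiply this $g$ by $\tilde\psi((2\xi-k)/Q)$, where $\tilde\psi\in C_0^\infty$ equals $1$ on $B$, and take $R=1/Q$; the bracket is then $O(Q^{n/2})$. By \eqref{eq:eR},
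\begin{equation}\label{eq:pieces}
\begin{split}
\int_I\|\varrho^+_{\psi,Q}\|^2dt&\les Q^{-1}\bigl(\|Z\|_2^2+F\mu(I)/Q\bigr),\\
\int_I\|\varrho^-_{\psi,Q}\|^2dt&\les Q^{n-2}\bigl(\|Z\|_2^2+F\mu(I)/Q\bigr).
\end{split}
\end{equation}

Only $|q|\le2$ contributes to \eqref{eq:rhohat}. Given a dyadic number $Q_1\le1$, we use a partition of unity on this ball consisting of one function supported in $\{|q|\le2Q_1\}$ and of functions $\psi(q/Q')$. Here $Q'\in[Q_1,1]$ is dyadic and $\psi$ runs over a fixed finite set.

For the sign $+$ take $Q_1=1/T$. The Cauchy--Schwarz inequality gives $\int_I\|\varrho^+\|^2\ll T\|Z\|_2^2$. This proves \eqref{eq:av+} for $Q\le1/T$. For $Q>1/T$ it shows that the first piece contributes $O((TQ)^{-2}T\|Z\|_2^2)=O(Q^{-1}\|Z\|_2^2)$. For the other pieces we use \eqref{eq:pieces} at the scale $Q'$, multiplied by $\min(1,Q'/Q)^2$. Each of these $O(L)$ contributions is bounded by the right-hand side of \eqref{eq:av+}.

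For the sign $-$ take $Q_1\asymp|I|^{-1/2}$. By the Cauchy--Schwarz inequality, the first piece contributes $O(|I|Q_1^n\|Z\|_2^2)=O(Q_1^{n-2}\|Z\|_2^2)$. For $Q_1\le Q'\le1$ we have $(Q')^{n-2}\ll|I|^\sigma$ and $(Q')^{n-3}\ll|I|^{2\sigma}$. So \eqref{eq:av-} follows from \eqref{eq:pieces}.
\end{proof}

\subsection{Proof of Theorem \ref{th:F}}
Fix $V,J,s,t,Q$ as in Definition \ref{def:F}. We may assume that $\mu(J)>0$. Put $\beta=(F\mu(J)/Q)^{1/2}$ and introduce the norm
\[
\tn X:=\sup\{|\Tr XZ|:\ \|Z\|\le1,\ \|Z\|_2\le\beta\}.
\]
It does not change if $X$ is multiplied by a unitary operator on either side, and $\tn X\le\beta\|X\|_2$.

Let $V_0,V_1$ be admissible, and suppose that the Fourier transform in $y$ of $W=V_1-V_0$ satisfies
\[
|\hat W(r,k)|\le\kappa\min(1,|k|/Q)\,|\hat V(r,k)|
\]
for some $\kappa>0$. The potentials $V_\vartheta=V_0+\vartheta W$, $0\le\vartheta\le1$, are admissible, and
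\[
U_{V_1}(t,s)-U_{V_0}(t,s)=-i\int_0^1U_{V_\vartheta}(t,s)\int_s^tU_{V_\vartheta}(r,s)^*\theta W(r)\theta\,U_{V_\vartheta}(r,s)\,dr\,d\vartheta.
\]
Therefore \eqref{eq:dual} and \eqref{eq:av+} give
\begin{equation}\label{eq:diff}
\tn{U_{V_1}-U_{V_0}}\les\kappa\,\mu(J)^{1/2}(\beta^2/Q)^{1/2}=\kappa\beta^2F^{-1/2}.
\end{equation}
This holds for any pair of times in $J$.

Taking $V_0=V$ and $V_1(r,y)=V(r,y+a)$ with $|a|\le1/Q$, we obtain $\tn{X_a}\les\beta^2F^{-1/2}$.

Let us prove the same bound for $Y_p$, where $|p|\le(Q|J|)^{-1}$. Removing from $V$ all the frequencies $|k|>Q$ gives an admissible potential. By \eqref{eq:diff}, this changes $Y_p$ by an acceptable amount. So we may assume that $\hat V(r,k)=0$ for $|k|>Q$. Then \eqref{eq:diff} applies to every translation, with $\kappa=Q|a|$:
\begin{equation}\label{eq:alla}
\tn{[e^{i\lu a,D\ru},U(r,s)]}\les Q|a|\beta^2F^{-1/2},\qquad a\in\R^n,\ r\in J.
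\end{equation}
Put $g(\xi)=h(\xi-p)-h(\xi)$. Since $h=c_1|\xi|^2+c_2+h_1$ with $h_1\in C_0^\infty$, we have
\[
g(\xi)=-2c_1\lu p,\xi\ru+c_1|p|^2+c\int e^{i\lu a,\xi\ru}(e^{-i\lu a,p\ru}-1)\hat h_1(a)\,da.
\]
We apply \eqref{eq:alla} to the integral, and its limit as $a\to0$ to the linear term. This gives
\begin{equation}\label{eq:gcomm}
\tn{[g(D),U(r,s)]}\les Q|p|\beta^2F^{-1/2}\le|J|^{-1}\beta^2F^{-1/2}.
\end{equation}

Now $Y_pe^{-i\lu p,y\ru}=U'(t,s)-U(t,s)e^{-i(t-s)g}$, where $U'$ is the propagator generated by $h+g+\theta(D-p)V\theta(D-p)$. Let $U''$ be the propagator generated by $h+g+\theta V\theta$. By Duhamel's formula,
\[
\|U'-U''\|_2\ll\min(1,|p|)\bigl(|J|\mu(J)\bigr)^{1/2}\le\bigl(\mu(J)/Q\bigr)^{1/2}=\beta F^{-1/2}.
\]
Moreover,
\[
U(t,s)e^{-i(t-s)g}-U''(t,s)=i\int_s^tU''(t,r)\,[g,U(r,s)]\,e^{-i(r-s)g}dr.
\]
Together with \eqref{eq:gcomm}, these formulas show that $\tn{Y_p}\les\beta^2F^{-1/2}$.

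Let $X$ be either $X_a$ or $Y_p$. We have proved that $\tn X\le C_*\beta^2F^{-1/2}$, where $1\le C_*\les1$. Since $\|X\|\le2$, we can test with $Z=X^*/\max(2,\|X\|_2/\beta)$. This gives
\[
\min\bigl(\|X\|_2^2/2,\ \beta\|X\|_2\bigr)\le C_*\beta^2F^{-1/2},
\]
and hence $\|X\|_2^2\le2C_*^2F^{1/2}\mu(J)/Q$. By the minimality of $F$ we get $F\le2C_*^2F^{1/2}$. Since $F$ is finite, $F\le4C_*^4\les1$. \qed

\medskip
For a Borel set $A\subset\R^n$, let $\CP(A)$ be the projection onto the functions whose Fourier transform in $y$ is supported in $A$.

\begin{cor}\label{cor:F}
Let $V$ be admissible, $|J|\le T$, and $s,t,t_0\in J$.

(i) If $\dist(A,A')\ge w$, $0<w\le1$, then $\|\CP(A)U(t,s)\CP(A')\|_2^2\les\mu(J)/w$.

(ii) Let $|J|\ge1$ and $B_\pm=\int_JU(t,t_0)^\pm\theta_2W(t)\theta_1U(t,t_0)\,dt$. Then
\begin{align*}
\nu(B_+)&\les\int_J\|\max(1,|D|^{-1})W(t)\|^2dt+\mu(J),\\
\nu(B_-)&\les|J|^\sigma\Bigl(\int_J\|W(t)\|^2dt+\mu(J)\Bigr).
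\end{align*}
\end{cor}

\begin{proof}
(i) Average the bound for $\|X_a\|_2^2$ over $|a|\le1/w$. The average of $|e^{i\lu a,k\ru}-1|^2$ is $\gg1$ for $|k|\ge w$.

(ii) By the singular value decomposition, there is $Z$ with $\|Z\|\le1$, $\|Z\|_2^2=\nu(B_-)$ and $\Tr B_-Z\ge\nu(B_-)$. So \eqref{eq:dual}, \eqref{eq:av-} and Theorem \ref{th:F} give
\[
\nu(B_-)\les\Bigl(\int_J\|W(t)\|^2dt\Bigr)^{1/2}\bigl(|J|^{\sigma/2}\nu(B_-)^{1/2}+|J|^\sigma\mu(J)^{1/2}\bigr),
\]
which implies the second estimate. The first one follows in the same way from \eqref{eq:av+} with $Q=1$.
\end{proof}

\section{Large changes of direction}

In this section we fix $\kappa,c>0$ and assume that $V\in L_2(\R^d)$ is real, $|V|\le1$, and $\hat V$ is supported in $\{|\bxi|\le T^{-\kappa}\}$. We take $\mu(t)=\|V(t)\|^2$. Each factor $V$ in the Dyson series changes the momentum by at most $T^{-\kappa}$. Hence
\begin{equation}\label{eq:short}
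\CP(A)U(t,s)\CP(A')=O(T^{-\infty})\quad\text{if }|t-s|\le1,\ \dist(A,A')\ge T^{-\kappa/2}.
\end{equation}
By a {\it dyadic interval} we mean $J=[j\ell,(j+1)\ell]$ with $j\in\Z$ and $\ell\in\{1,2,4,\dots,T\}$. We write $U_J$ for the propagator from its left end to its right end.

\begin{lem}\label{lem:dyadic}
If $J$ is dyadic and $\dist(A,A')\ge c/L$, then
\[
\CP(A)U_J\CP(A')=K+O(T^{-2}),\qquad\rank K\les\mu(J).
\]
\end{lem}

\begin{proof}
Fix a natural number $l$, and put $p_j=2^{1-j}$ and $w_j=cL^{-1}(L+3)^{j-l}$. We prove the following by induction on $j=0,\dots,l$: for all dyadic $J$ and all sets with $\dist(A,A')\ge w_j$,
\begin{equation}\label{eq:Sp}
\CP(A)U_J\CP(A')=X+O(T^{-\infty}),\qquad\|X\|_{p_j}^{p_j}\les\mu(J).
\end{equation}
For $j=0$ this is Corollary \ref{cor:F}(i).

Suppose that \eqref{eq:Sp} holds for $j$, and let $\dist(A,A')\ge w_{j+1}=(L+3)w_j$. Let $\tilde A,\tilde A'$ be the $w_j$-neighbourhoods of $A,A'$, and let $B$ be the complement of their union. If $J'$ and $J''$ are the left and right halves of $J$, then
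\begin{align*}
\CP(A)U_J\CP(A')={}&\CP(A)U_{J''}\cdot\bigl[\CP(\tilde A)U_{J'}\CP(A')\bigr]
+\bigl[\CP(A)U_{J''}\CP(\tilde A')\bigr]\cdot U_{J'}\CP(A')\\
&+\bigl[\CP(A)U_{J''}\CP(B)\bigr]\bigl[\CP(B)U_{J'}\CP(A')\bigr].
\end{align*}
The induction hypothesis applies to both factors of the last term. By H\"older's inequality for Schatten classes, this term equals $X+O(T^{-\infty})$ with
\[
\|X\|_{p_{j+1}}^{p_{j+1}}\les\bigl(\mu(J')\mu(J'')\bigr)^{1/2}\le\mu(J).
\]
The brackets in the first two terms have the original form, with the interval halved and the distance between the sets reduced by at most $w_j$. We split them in the same way, and continue until the intervals have length one. This takes at most $L$ generations, so the distance never falls below $3w_j$. By \eqref{eq:short}, the at most $T$ terms left at the end are $O(T^{-\infty})$.

Each dyadic subinterval of $J$ has produced at most one product term, multiplied by contractions, and the masses of these subintervals add up to at most $L\mu(J)$. Since $\|\cdot\|_p^p$ is subadditive for $p\le1$ (see \cite{Mc}), we obtain \eqref{eq:Sp} for $j+1$.

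Finally, take $j=l$. The number of singular values of $X$ larger than $T^{-2}$ is at most $T^{2p_l}\|X\|_{p_l}^{p_l}$, and $p_l$ can be made arbitrarily small.
\end{proof}

Consider the self-adjoint operator
\[
P:=D_t+h+\theta V\theta
\]
in $L_2(\R^d)$. The unitary map $v(t)\mapsto U(0,t)v(t)$ transforms it into $D_t$. Hence $(P-i\eta)^{-1}$ has the operator-valued kernel equal to $ie^{-\eta(t-s)}U(t,s)$ for $s<t$ and to zero for $s>t$.

\begin{lem}\label{lem:cross}
Let $\dist(A,A')\ge c$ and $\ep^2\le\eta\le1$. Then there is an operator $K$ with $\rank K\les\|V\|^2$ such that $\CP(A)(P-i\eta)^{-1}\CP(A')-K$ has norm $O(1)$ as a map from $L_2(\R^d)$ to $L_2(\R^d)$ and to $L_\infty(\R;L_2(\R^n))$.
\end{lem}

\begin{proof}
First we make Lemma \ref{lem:dyadic} uniform in time, by the dyadic chaining of Rademacher and Menshov. Let $t_0$ be an end of a dyadic interval $J$, and let $\dist(B,B')\ge c/2$. We claim that there is an orthogonal projection $\Pi$ with $\rank\Pi\les\mu(J)$ such that
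\begin{equation}\label{eq:max}
\CP(B)U(t,t_0)\CP(B')(1-\Pi)=O(LT^{-2})\quad\text{for all }t\in J.
\end{equation}
We assume that $t_0$ is the left end; for the right end one uses the adjoint of Lemma \ref{lem:dyadic}.

Let $\CP_0=\CP(B')$, and for $j\ge1$ let $\CP_j$ correspond to the $jc/(2L+6)$-neighbourhood of $B'$. The interval $[t_0,t]$ consists of consecutive dyadic intervals $J_1,\dots,J_m$ of strictly decreasing lengths, $m\le L+1$, followed by an interval shorter than one. The difference between $U_{J_m}\cdots U_{J_1}\CP_0$ and $\CP_mU_{J_m}\CP_{m-1}\cdots U_{J_1}\CP_0$ is the sum over $j\le m$ of the operators
\begin{equation}\label{eq:exit}
\bigl[(1-\CP_j)U_{J_j}\CP_{j-1}\bigr]U_{J_{j-1}}\CP_{j-2}\cdots U_{J_1}\CP_0,
\end{equation}
each multiplied by a unitary operator on the left. The number $j$ and the intervals $J_1,\dots,J_{j-1}$ are determined by $J_j$. So each dyadic subinterval of $J$ gives rise to at most one operator \eqref{eq:exit}, and by Lemma \ref{lem:dyadic} this operator is $O(T^{-2})$ on a subspace of codimension $\les\mu(J_j)$. Let $1-\Pi$ project onto the intersection of all these subspaces. Applying \eqref{eq:short} to the last short interval, we get \eqref{eq:max}.

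Now we divide the half-plane $\{s<t\}$ into three parts. If $s$ and $t$ lie in the same dyadic interval of length one, the kernel of $\CP(A)(P-i\eta)^{-1}\CP(A')$ is $O(T^{-\infty})$ by \eqref{eq:short}. If they lie in distinct non-adjacent dyadic intervals of length $T$, then $t-s\ge T$, and we bound the kernel by $e^{-\eta(t-s)}$.

The rest is a union of squares $J'\times J''$, where $J'$ and $J''$ are either the two halves of a dyadic interval or adjacent dyadic intervals of length $T$. Let $t_0$ be their common end, and let $B$ be the $c/2$-neighbourhood of $A'$. For $s\in J'$ and $t\in J''$ write
\begin{align*}
\CP(A)U(t,s)\CP(A')={}&\bigl[\CP(A)U(t,t_0)\CP(B)\bigr]U(t_0,s)\CP(A')\\
&+\CP(A)U(t,t_0)\bigl[\CP(A')U(s,t_0)\CP(\R^n\setminus B)\bigr]^*.
\end{align*}
By \eqref{eq:max}, we can multiply each bracket on the right by its projection $\Pi$ at the cost $O(LT^{-2})$. Since $e^{-\eta(t-s)}=e^{-\eta(t-t_0)}e^{-\eta(t_0-s)}$, the resulting kernel on the square defines an operator of rank $\les\mu(J')+\mu(J'')$.

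Let $K$ be the sum of these operators over all the squares. Then $\rank K\les\mu(\R)=\|V\|^2$. The norm of the remaining kernel is at most $g(t-s)$, where
\[
g(r)=CLT^{-2}\mathbf 1_{[0,2T]}(r)+e^{-\eta r}\mathbf 1_{[T,\infty)}(r).
\]
As $\eta T\ge\ep^{-1}$, the function $g$ is $O(1)$ in both $L_1$ and $L_2$. Young's inequality finishes the proof.
\end{proof}

\section{The commutator estimate}

Let $V$ and $z=1+i\eta$ be as in Lemma \ref{lem:main}. Fix a small $\kappa>0$ and a smooth real even function $\phi$, supported in the unit ball and equal to $1$ for $|\bxi|\le1/2$. Put
\[
V_1=\phi(T^\kappa\BD)V,\qquad V_2=V-V_1,\qquad H_1=H_0+V_1,\qquad S=|H_1-z|^{-1/2}.
\]
Then $\|V_j\|_\infty\ll\ep$ and $\|V_j\|\ll\|V\|$. In any orthogonal coordinates $(t,y)$, the results of Sections 4 and 5 apply to $V_1$. Below, $U$, $P$ and $\mu$ refer to this potential.

\subsection{Comparison with the one-way equation}
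For $\ell\in\{1,2,4,\dots,T\}$ define the operator $\CE_\ell:\bigoplus_JL_2(\R^n)\to L_2(\R^d)$ by
\[
\bigl(\CE_\ell(g_J)\bigr)(t)=U(t,t_J)g_J,\qquad t\in J.
\]
Here $J$ runs over the dyadic intervals of length $\ell$, and $t_J$ is the left end of $J$. The operator $\ell^{-1/2}\CE_\ell$ is an isometry; let $\Pi_\ell$ be the projection onto its range. The map that transforms $P$ into $D_t$ transforms $\Pi_\ell$ into averaging over the intervals $J$. So the Poincar\'e inequality gives
\begin{equation}\label{eq:Poincare}
\|(1-\Pi_\ell)v\|\le\ell\|Pv\|,\qquad\sup_t\|((1-\Pi_1)v)(t)\|\le\|Pv\|.
\end{equation}

\begin{lem}\label{lem:rep}
Let $\chi\in C_0^\infty(\R^d)$, and suppose that its support meets the unit sphere only inside $\{\tau>0,\ |\xi|<0.85\}$. Then there is a smooth function $\theta_\chi(\xi)$, supported in the unit ball and depending only on $\chi$, such that
\begin{equation}\label{eq:rep}
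\chi(\BD)S=\sum_{1\le\ell\le1/\eta}\theta_\chi\CE_\ell M_\ell+M_0+K.
\end{equation}
Here $\ell$ runs over powers of two, $\|M_\ell\|\les1$, $\|M_0\|+\|M_0\|_{\to L_\infty}\les1$, and $\rank K\les\|V\|^2$.
\end{lem}

\begin{proof}
Split the spectrum of $H_1$ into the sets where $\eta'\le|H_1-z|<2\eta'$, with $\eta'=2^j\eta\le1$, and the remaining set. On the remaining set $S$ is bounded, and we include its contribution in $M_0$. There are $O(L)$ values of $\eta'$, so it is enough to consider one of them.

Let $u=Su_0$, where $\|u_0\|\le1$ and $u_0$ lies in the corresponding spectral subspace. All the objects below depend linearly on $u_0$. Put $\zeta=\sqrt{\eta'}$, so that $\ep\le\zeta\le1$. Then
\begin{equation}\label{eq:u}
\|u\|\le\zeta^{-1},\qquad\|(H_1-1)u\|\ll\zeta,\qquad\|(H_0-1)u\|\ll\zeta+\ep\zeta^{-1}\ll1.
\end{equation}
Take smooth cut-offs $\chi_1(\xi)$ and $\chi_2(\tau)$. The first equals $1$ for $|\xi|\le0.9$ and vanishes for $|\xi|\ge0.95$. The second equals $1$ on $[0.2,2]$ and vanishes outside $[0.1,3]$. Put
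\[
u_1=\chi_1\chi_2u,\qquad v=\theta(D_t-h)u_1.
\]
Define $\theta_\chi(\xi)=\chi(|h(\xi)|,\xi)\theta(\xi)$ for $|\xi|\le0.85$, and $\theta_\chi=0$ elsewhere. The smooth compactly supported symbol $\chi-\theta_\chi\theta(\tau-h)\chi_1\chi_2$ vanishes on the unit sphere, so it is divisible by $|\bxi|^2-1$. By \eqref{eq:u}, the function $\chi u-\theta_\chi v$ is $O(1)$ in $L_2\cap L_\infty$, and we include it in $M_0$.

On the support of $\chi_1$ we have $(\tau+h)(\tau-h)=|\bxi|^2-1$ and $\theta^2(\tau-h)=1+\theta^2(\tau+h)$. Therefore
\begin{align*}
Pv&=\theta(H_1-1)u_1+\theta V_1\theta^2(D_t+h)u_1\\
&=\theta\chi_1\chi_2(H_1-1)u+\theta V_1\theta^2(D_t+h)u_1+\theta\chi_1[V_1,\chi_2]u+\theta[V_1,\chi_1]\chi_2u.
\end{align*}
The first term is $O(\zeta)$. The second is $O(\ep)$, because $(D_t+h)u_1=(D_t-h)^{-1}\chi_1\chi_2(H_0-1)u$. Since $V_1$ shifts frequencies by at most $T^{-\kappa}$, the third term involves only the frequencies of $u$ that are separated from the unit sphere by a fixed distance. So it is $O(\ep\|(H_0-1)u\|)=O(\ep)$. The fourth term is $O(1)$, and its Fourier transform is supported in $\{|\xi|\ge0.89\}$. Also, $\eta'v=O(\zeta)$. Thus
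\[
v=(P-i\eta')^{-1}g+(P-i\eta')^{-1}\CP(\{|\xi|\ge0.89\})g',\qquad\|g\|\ll\zeta,\quad\|g'\|\ll1.
\]
We apply $\theta_\chi$, which is supported in $\{|\xi|\le0.85\}$ and maps $L_2(\R^n)$ to $L_\infty(\R^n)$. By Lemma \ref{lem:cross}, the second summand then contributes only to $K$ and $M_0$.

The first summand, which we call $v'$, satisfies $\|v'\|\ll\zeta^{-1}$ and $\|Pv'\|\ll\zeta$. Let $\ell'$ be the largest power of two not exceeding $\zeta^{-2}$, and write
\[
v'=\Pi_{\ell'}v'+\sum_{1\le\ell<\ell'}(\Pi_\ell-\Pi_{2\ell})v'+(1-\Pi_1)v'.
\]
The term with the index $\ell\le\ell'$ lies in the range of $\CE_\ell$. Its norm is $O(\ell^{1/2})$, by the bound for $\|v'\|$ if $\ell=\ell'$ and by \eqref{eq:Poincare} otherwise. So it is the image under $\CE_\ell$ of a vector of norm $O(1)$. Finally, \eqref{eq:Poincare} shows that $\theta_\chi(1-\Pi_1)v'$ is $O(1)$ in $L_2\cap L_\infty$.
\end{proof}

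The operator $S$ commutes with complex conjugation. Hence, if the support of $\chi$ meets the sphere only inside $\{\tau<0,\ |\xi|<0.85\}$, then \eqref{eq:rep} holds with $U$ replaced by its complex conjugate in the definition of $\CE_\ell$.

Now fix finitely many real functions $\chi^{(j)}\in C_0^\infty(\R^d)$, each supported in a ball of radius $0.01$ centred at a point $\bxi_j$ of the unit sphere, such that $\chi:=\sum_j\chi^{(j)}$ equals $1$ near the sphere.

\begin{lem}\label{lem:golden}
(i) $\|(1-\chi)S\|\ll1$.

(ii) $\chi S=M+K$, where $\|M\|_{\to L_\infty}\les1$ and $\rank K\les\|V\|^2$.

(iii) If $W\in L_2(\R^d)$ and $\hat W$ is supported in $\{|\bxi|\le4\}$, then
\[
\nu(S\chi W\chi S)\les\eta^{-\sigma}\bigl(\||\BD|^{-1}W\|^2+\|V\|^2\bigr).
\]
If $\hat W$ is supported in $\{|\bxi|\le1\}$, then $\sigma$ can be replaced by $0$.
\end{lem}

\begin{proof}
(i) On the spectral subspace where $|H_1-z|>1$, the operator $S$ is bounded. On its complement $(H_0-1)S=(H_1-1-V_1)S$ is $O(1)$, since $\ep\eta^{-1/2}\le1$. It remains to note that $(1-\chi)(H_0-1)^{-1}$ is bounded.

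(ii) Apply Lemma \ref{lem:rep} to each $\chi^{(j)}$, with the $t$-axis directed along $\bxi_j$, and use $\|\theta_{\chi^{(j)}}\CE_\ell\|_{\to L_\infty}\ll1$.

(iii) After splitting $W$ into finitely many parts, we may assume that $\hat W$ is supported within the angle $1^\circ$ of some line. It is enough to estimate $\nu((\chi^{(i)}S)^*W\chi^{(j)}S)$ for fixed $i$ and $j$.

Choose the sign so that $\lu\pm\bxi_i,\bxi_j\ru\ge0$. The bisector of $\pm\bxi_i$ and $\bxi_j$ makes an angle of at most $45^\circ$ with each of them. Within $10^\circ$ of this bisector choose a unit vector $\be$ that makes an angle of at least $5^\circ$ with the above line, and direct the $t$-axis along $\be$. Then $|\xi|\gg|\bxi|$ on the support of $\hat W$, so
\begin{equation}\label{eq:W}
\|W\|\le\|\max(1,|D|^{-1})W\|\ll\||\BD|^{-1}W\|.
\end{equation}
Since $\sin56^\circ<0.85$, Lemma \ref{lem:rep} applies to $\chi^{(j)}$. It also applies to $\chi^{(i)}$, in its conjugated form if the sign is $-$.

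Insert both representations \eqref{eq:rep}. The terms containing $K$ have rank $\les\|V\|^2$. By \eqref{eq:HS}, the other terms containing $M_0$ have Hilbert--Schmidt norm $\les\|W\|$. Each of the remaining $O(L^2)$ terms is, up to factors of norm $\les1$, a block matrix indexed by dyadic intervals $J,J'$ of two given lengths $\ell,\ell'\le1/\eta$. An entry vanishes unless one of the two intervals contains the other. In that case it equals, up to unitary factors, the operator $B_\pm$ of Corollary \ref{cor:F}(ii) for the smaller interval. Each interval of the smaller length occurs exactly once. Summing the bounds of that corollary and using \eqref{eq:nu} and \eqref{eq:W}, we obtain the required estimate.

If $\hat W$ is supported in the unit ball, then $\chi^{(i)}W\chi^{(j)}=0$ whenever $\lu\bxi_i,\bxi_j\ru\le0$. So only the sign $+$ occurs, and the factor $\eta^{-\sigma}$ does not appear.
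\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}
We consider the operators $S[f,V]S$ and $SV_2S$, and insert $1=\chi+(1-\chi)$ next to each factor $S$.

Let $f$ coincide with the $j$-th coordinate for $|\bxi|\le4$. Then $\chi[f,V]\chi=\chi W\chi$, where $W$ is the part of $-i\partial_jV$ with frequencies $|\bxi|\le4$. Since $\||\BD|^{-1}W\|\le\|V\|$, Lemma \ref{lem:golden}(iii) applies to this term. The two mixed terms are estimated by parts (i) and (ii) of that lemma and \eqref{eq:HS}; here we use that $f(\BD)$ is bounded in both $L_2$ and $L_\infty$. For the last term we use (i) and $\|[f,V]\|_2\ll\|V\|$. Thus
\begin{equation}\label{eq:SfS}
\nu(S[f,V]S)\les\eta^{-\sigma}\|V\|^2.
\end{equation}

We treat $SV_2S$ in the same way. Now $\||\BD|^{-1}V_2\|\ll T^\kappa\|V\|$, and the term with two factors $1-\chi$ has operator norm $O(\ep)$. An operator $X$ has at most $16\nu(X)$ singular values larger than $1/4$. Hence
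\[
SV_2S=B+K,\qquad\|B\|\le1/2,\qquad\rank K\les T^{2\kappa}\eta^{-\sigma}\|V\|^2.
\]

The operator $\Omega=(H_1-z)S^2$ is unitary. By the resolvent identity, $\Omega+SV_2S$ has a bounded inverse $M$, and $G=SMS$. The operator $M$ differs from $(\Omega+B)^{-1}$, whose norm is at most $2$, by an operator of rank at most $\rank K$. We have
\[
\eta[f,G]=-\eta\,G[f,V]G=-\eta\,SM\bigl(S[f,V]S\bigr)MS,\qquad\eta\|S\|^2\le1.
\]
So \eqref{eq:SfS} and \eqref{eq:nu} give $\nu(\eta[f,G])\les T^{2\kappa}\eta^{-\sigma}\|V\|^2$. Since $\|\eta[f,G]\|\ll1$, the same bound holds for $\|\eta[f,G]\|_2^2$. As $\kappa$ is arbitrary, this is \eqref{eq:comm}.

If $\hat V$ is supported in the unit ball, then so are the Fourier transforms of both functions $W$ used above, and $\sigma$ can be replaced by $0$. \qed

\section{Proof of the main results}

\subsection{The sum rule and the proof of Lemma \ref{lem:per}}
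Let $V$ be $\Gamma$-periodic with mean zero. If $\hat V$ is supported in $\{|\bxi|\le1/2\}$, we read $\sigma$ as $0$ throughout this subsection. We realise the fibres in $\ell_2(\bk+\Gamma^\dagger)$, where $\BD$ is diagonal and compactly supported functions of $\BD$ have finite rank. The trace per unit volume is
\[
\BT(A):=(2\pi)^{-d}\int_{\R^d/\Gamma^\dagger}\Tr A(\bk)\,d\bk.
\]
We put $\|A\|_{\BT}^2:=\BT(A^*A)$. This equals $|\mathcal O|^{-1}\|A\mathbf 1_{\mathcal O}\|_2^2$, where $\mathcal O$ is a period cell. As before, $z=1+i\eta$.

Lemma \ref{lem:main} implies that, for the functions $f$ described there,
\begin{equation}\label{eq:commper}
\|[f,G]\|_{\BT}^2\les\ep^2\eta^{-2-\sigma},\qquad\ep^2\le\eta\le1.
\end{equation}
Indeed, apply that lemma to $V_\Lambda=\mathbf 1_\Lambda V$, where $\Lambda$ is a large cube. If $\hat V$ is supported in $\{|\bxi|\le1/2\}$, use instead $V_\Lambda=\phi(\BD)(\mathbf 1_\Lambda V)$, with $\phi$ from Section 6. In both cases $\|V_\Lambda\|^2\ll\ep^2|\Lambda|$. So the middle half of $\Lambda$ contains a cell $\mathcal O+\bg$ such that
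\[
\|[f,(H_0+V_\Lambda-z)^{-1}]\mathbf 1_{\mathcal O+\bg}\|_2^2\les\ep^2\eta^{-2-\sigma}|\mathcal O|.
\]
Translate this cell back to $\mathcal O$ and let $\Lambda$ grow. The translated potentials converge to $V$ boundedly and locally uniformly, so the resolvents converge strongly. The Hilbert--Schmidt norm is lower semicontinuous, and \eqref{eq:commper} follows.

For $\bg\in\Gamma$, the operator $\be_{\bg}=e^{i\lu\bg,\BD\ru}$ acts in each fibre as the scalar $e^{i\lu\bg,\bk\ru}$. For a smooth function $a$ supported in $\{|\bxi|\le3\}$ put
\[
\Psi_{\bg}(a;z):=\BT\bigl(\be_{\bg}a(G-G_0)\bigr)=\BT(\be_{\bg}aG_0VGVG_0).
\]
The second equality holds because $V$ has mean zero. It gives
\begin{equation}\label{eq:rough}
|\Psi_{\bg}(a;z)|\ll\frac{\ep^2}\eta\int\frac{|a(\bxi)|\,d\bxi}{||\bxi|^2-z|^2}\ll\ep^2\min(\eta^{-2},\eta^{-3}).
\end{equation}
If $a$ vanishes near the unit sphere, the first inequality gives $\Psi_{\bg}\ll\ep^2/\eta$.

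\begin{lem}\label{lem:sum}
Suppose that $a$ is supported in $\{1/2\le|\bxi|\le3\}$, and let $\mathbf g=(g_j)=a\bxi/(2|\bxi|^2)$. Then for $\ep^2\le\eta\le1$,
\[
\bigl|\partial_z\Psi_{\bg}(a;z)-\Psi_{\bg}(\dv\mathbf g+i\lu\bg,\mathbf g\ru;z)\bigr|\les\ep^2\eta^{-2-\sigma},
\]
uniformly in $\bg$ and in $a$ from a bounded subset of $C^1$.
\end{lem}

\begin{proof}
We use a form of the classical $f$-sum rule. The function $e^{i\lu\bg,\bk\ru}\Tr(g_jG)(\bk)$ is smooth and $\Gamma^\dagger$-periodic, so its derivative in $k_j$ has zero integral. Since $\partial_{k_j}G=-2G\BD_jG$, this means that
\begin{align*}
\BT\bigl(\be_{\bg}(\partial_jg_j+i\gamma_jg_j)G\bigr)&=2\BT(\be_{\bg}g_jG\BD_jG)\\
&=2\BT(\be_{\bg}g_j\BD_jG^2)+\BT\bigl(\be_{\bg}[g_j,G][\BD_j,G]\bigr).
\end{align*}
Sum over $j$, use $2\lu\mathbf g,\bxi\ru=a$ and $\partial_zG=G^2$, and subtract the same identity for $G_0$. It remains to estimate the commutator term. In terms of matrix elements, it is bounded by a constant times
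\[
\int_{\R^d/\Gamma^\dagger}\sum_{\bxi,\bxi'\in\bk+\Gamma^\dagger}|g_j(\bxi)-g_j(\bxi')|\,|\bxi-\bxi'|\,|G(\bxi,\bxi')|\,|G(\bxi',\bxi)|\,d\bk.
\]
The part where $|\bxi|,|\bxi'|\le4$ is controlled by \eqref{eq:commper}, since $g_j$ is Lipschitz. In the remaining part we may assume by symmetry that $|\bxi|\le3$ and $|\bxi'|>4$. There the resolvent identity gives
\[
|G(\bxi',\bxi)|\ll|\bxi'|^{-2}|(VG)(\bxi',\bxi)|,\qquad|G(\bxi,\bxi')|\ll|\bxi'|^{-2}|(GV)(\bxi,\bxi')|.
\]
Both $VG$ and $GV$ have norm $O(\ep/\eta)$, so this part is $O(\ep^2\eta^{-2})$.
\end{proof}

\begin{lem}\label{lem:Psi}
Let $a$ be a fixed smooth function supported in $\{|\bxi|\le3\}$, and let $\ep^2\le\eta\le1$. Then
\begin{equation}\label{eq:Psi0}
|\Psi_0(a;z)|\les\ep^2\eta^{-1-\sigma}.
\end{equation}
If $d\ge4$ and $|\bg|\le\ep^{-1}$, then
\begin{equation}\label{eq:Psig}
|\Psi_{\bg}(a;z)|\les(\ep^2+\ep^3|\bg|^2)\,\eta^{-1}.
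\end{equation}
\end{lem}

\begin{proof}
By the remark after \eqref{eq:rough}, we may assume that $a$ is supported as in Lemma \ref{lem:sum}. For $\bg=0$, that lemma and \eqref{eq:rough} give $|\partial_z\Psi_0|\les\ep^2\eta^{-2-\sigma}$. Integrating down from $\eta=1$, we get \eqref{eq:Psi0}.

Now let $d\ge4$. One more use of the resolvent identity gives
\[
\Psi_{\bg}(a;z)=(2\pi)^{-d}\sum_{\mathbf q\in\Gamma^\dagger}|\hat V(\mathbf q)|^2\int\frac{a(\bxi)e^{i\lu\bg,\bxi\ru}\,d\bxi}{(|\bxi|^2-z)^2(|\bxi+\mathbf q|^2-z)}+O(\ep^3\eta^{-3}),
\]
where $\hat V(\mathbf q)$ are the Fourier coefficients, so that $\sum|\hat V(\mathbf q)|^2\ll\ep^2$. We write the denominators as Laplace transforms and use the dispersive estimate for the free Schr\"odinger group. This shows that, uniformly in $\bg$ and $\mathbf q$, the integral is
\[
\ll\int_0^\infty\!\!\int_0^\infty s\,e^{-\eta(s+t)}(1+s+t)^{-d/2}\,ds\,dt\ll\eta^{-1}.
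\]
Fix a small $\de>0$, and put $R=\max(|\bg|,\ep^{-1/2})$ and $\eta_0=\ep^\de/R$. We have shown that
\begin{equation}\label{eq:Born}
\eta|\Psi_{\bg}(a;z)|\ll\ep^{3-2\de}R^2\quad\text{for }\eta_0\le\eta\le1,
\end{equation}
uniformly in $a$ from a bounded subset of $C^\infty$.

For smaller $\eta$ we iterate Lemma \ref{lem:sum}. Put $a^{(0)}=a$ and $a^{(j+1)}=R^{-1}(\dv\mathbf g+i\lu\bg,\mathbf g\ru)$, where $\mathbf g$ is built from $a^{(j)}$. For each $j$ these functions are bounded in $C^\infty$ uniformly in $\bg$ and $\ep$. Let $m_j$ be the supremum of $\eta|\Psi_{\bg}(a^{(j)};z)|$ over $\ep^2\le\eta\le\eta_0$. Integrate the estimate of Lemma \ref{lem:sum} down from $\eta_0$, and use \eqref{eq:Born} and $\eta\ln(\eta_0/\eta)\le\eta_0$. Since $\ep^2\le\ep^3R^2$, we get
\[
m_j\ll\ep^{3-2\de}R^2+R\eta_0m_{j+1}=\ep^{3-2\de}R^2+\ep^\de m_{j+1}.
\]
By \eqref{eq:rough}, $m_j\ll1$ for each $j$. After $O(1/\de)$ steps we obtain $m_0\ll\ep^{3-2\de}R^2$, which proves \eqref{eq:Psig}.
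\end{proof}

Now we prove Lemma \ref{lem:per}. Take $a$ as in Lemma \ref{lem:Psi}, with $0\le a\le1$ and $a=1$ for $|\bxi|\le2$. If $u$ is a normalised eigenvector of $H(\bk)$ with eigenvalue at most $1$, the eigenvalue equation shows that its part with frequencies $|\bxi|>2$ has norm $O(\ep)$. Since $N(1;H)\ll1$, it follows that
\[
N_{\bg}(1;H)=\mathfrak m_{\bg}((-\infty,1])+O(\ep^2),\qquad
d\mathfrak m_{\bg}(\la):=\BT\bigl(\cos\lu\bg,\BD\ru\,a\,dE_\la(H)\bigr).
\]
The measure $\mathfrak m_{\bg}$ is real and finite, $|\mathfrak m_{\bg}|\le\mathfrak m_0$, and $\mathfrak m_{\bg}(\R)$ does not depend on $V$.

Put $\eta_*=\ep^{2/(1+\sigma)}$. For all real $x$ we have
\[
\mathbf 1_{(-\infty,0]}(x)=\frac12-\frac1\pi\int_{\eta_*}^\infty\Re\frac1{x-i\eta}\,d\eta
+O\Bigl(\eta_*\int_{\eta_*}^\infty\Im\frac1{x-i\eta}\,\frac{d\eta}\eta\Bigr).
\]
Indeed, the first integral equals $\arctan(x/\eta_*)$, and the expression inside $O(\cdot)$ is $\asymp\min(1,\eta_*/|x|)$. We integrate this formula with $x=\la-1$ against $\mathfrak m_{\bg}$ and subtract the corresponding formula for $H_0$. Since $\Im\BT(aG_0)\ll\min(1,\eta^{-1})$, we obtain
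\[
|N_{\bg}(1;H)-N_{\bg}(1;H_0)|\ll\eta_*\ln\frac1{\eta_*}+\int_{\eta_*}^\infty\bigl(|\Psi_{\bg}|+|\Psi_{-\bg}|+|\Psi_0|\bigr)(a;1+i\eta)\,d\eta.
\]
We use \eqref{eq:rough} for $\eta\ge1$ and Lemma \ref{lem:Psi} for $\eta\le1$. As $\ep^2\eta_*^{-\sigma}=\eta_*$, both statements of Lemma \ref{lem:per} follow. This also completes the proof of Theorem \ref{th:main}. \qed

\subsection{The Bethe--Sommerfeld conjecture}
Here we prove Theorem \ref{th:BS}. We return to the operator \eqref{eq:H} and assume, as we may, that $\BM b=0$. Following \cite{DT,HM,PSo}, we look at the Fourier coefficients of the counting function. If $\la=\rho^2$ is not in the spectrum, then $n(\la;\bk)$ does not depend on $\bk$. Hence $N_{\bg}(\la;H)=0$ for all non-zero periods $\bg$.

Under the scaling of Section 3 the period $\bg$ becomes $\rho\bg$. So Lemma \ref{lem:per}(ii) gives
\[
N_{\bg}(\la;H)=N_{\bg}(\la;H_0)+O(\rho^{d-4+\de}|\bg|^2),\qquad0<|\bg|\le\rho.
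\]
The first term on the right is the Fourier transform of a ball:
\[
N_{\bg}(\la;H_0)=\frac{2\rho^{(d-1)/2}}{(2\pi|\bg|)^{(d+1)/2}}\Bigl(\sin\Bigl(\rho|\bg|-\frac{\pi(d-1)}4\Bigr)+O(\rho^{-1})\Bigr).
\]

Let $d=4$ or $d=6$, and fix a non-zero period $\bg'$. Since $\pi(d-1)/4\notin\pi\Z$, the sine is bounded away from zero for at least one of $\bg=\bg'$ and $\bg=2\bg'$. As $(d-1)/2>d-4$, this $N_{\bg}(\la;H)$ is non-zero for large $\rho$.

For $d=5$ we need a period that grows slowly with $\rho$, as in \cite{PSo}. Fix linearly independent periods $\bg',\bg''$. For large $x$ the function $g(x)=|x\bg'+\bg''|$ has a convergent expansion in the powers $x,1,x^{-1},\dots$, in which the coefficient of $x^{-1}$ is positive. So its ninth finite difference is asymptotic to a non-zero multiple of $x^{-10}$. Choose an integer $x\asymp\rho^{1/10}$ at which the ninth difference of $\rho g$ has modulus in $[1/2,1]$. Then one of the numbers $\rho g(x+j)$, $0\le j\le9$, is at distance at least $2^{-10}$ from $\pi\Z$. For the corresponding period, $|N_{\bg}(\la;H_0)|\gg\rho^{1.7}$, while the error is $O(\rho^{1.2+\de})$.

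In each case, all sufficiently large $\la$ belong to the spectrum. \qed

\subsection{Optimality of the exponent}
Finally, we prove Theorem \ref{th:sharp}. The building block is a family of concentric spherical wells carrying whispering gallery modes, all tuned to the same energy.

Fix $\kappa\in(0,1)$. For large $\rho$ put $s=\rho^\kappa$ and $R=\rho^2s^3$. Take $\varphi\in C_0^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1/2,1/2]$. For a natural number $l$ and $r_0\asymp R$, let $E(l,r_0)$ be the lowest Dirichlet eigenvalue of
\[
-\frac{d^2}{dr^2}+\frac{\Theta_l}{r^2}-\frac1s\varphi\Bigl(\frac{r-r_0}s\Bigr),\qquad
\Theta_l=\Bigl(l+\frac{d-1}2\Bigr)\Bigl(l+\frac{d-3}2\Bigr),
\]
on the interval $|r-r_0|<4s$. If $l\asymp\rho R$, the term $\Theta_l/r^2$ varies by $O(\rho^2s/R)=O(s^{-2})$ on this interval. So the variational principle gives
\[
E(l,r_0)=\Theta_l/r_0^2-s^{-1}+O(s^{-2}).
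\]
For $|r-r_0|\ge s$ the total potential therefore exceeds the eigenvalue by at least $1/(2s)$. Consequently, the normalised eigenfunction and its derivative are $O(e^{-c\sqrt s})$ for $2s\le|r-r_0|\le3s$.

Put $r_m=R+10ms$ for $0\le m\le R/(10s)$, and let $l_m$ be the least $l$ with $E(l,r_m)\ge\rho^2$. Then $l_m\asymp\rho R$ and $E(l_m,r_m)-\rho^2\ll\rho/R$. On the other hand, increasing $r_0$ by $1$ decreases $E(l_m,r_0)$ by an amount $\gg\rho^2/R$. Hence $E(l_m,r_m')=\rho^2$ for some $r_m'\in[r_m,r_m+1]$. Define
\[
b^{\rho,\kappa}(\bx):=-\frac1s\sum_m\varphi\Bigl(\frac{|\bx|-r_m'}s\Bigr).
\]
This function is supported in $\{|\bx|\le3R\}$, and each of its derivatives is bounded independently of $\rho$ and $\kappa$.

Cut off the $m$-th eigenfunction smoothly in the region $2s\le|r-r_m'|\le3s$, and multiply it by $r^{-(d-1)/2}$ and by an arbitrary spherical harmonic of degree $l_m$. The supports are disjoint for different $m$. So these functions span a space of dimension $\gg(\rho R)^{d-2}R/s$, whose elements are supported in $\{|\bx|\le3R\}$ and satisfy
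\begin{equation}\label{eq:quasi}
\|(-\Delta+b^{\rho,\kappa}-\rho^2)u\|\ll e^{-c\sqrt s}\|u\|.
\end{equation}

Now take $\kappa_j=1/(4j)$ and a rapidly increasing sequence $\rho_j$, with the corresponding $s_j$ and $R_j$. Starting with $p_0=1$, choose a multiple $\ell_j\in[8R_j,16R_j]$ of $p_{j-1}$, and put $p_j=2^j\ell_j$. As the probability space we take the inverse limit of the tori $\R^d/p_j\Z^d$ with its Haar measure. The group $\R^d$ has dense image in it and hence acts ergodically.

A point of this space defines nested cubic grids with spacings $p_j$. In each cell of the $j$-th grid we mark the cube of side $\ell_j$ at a fixed corner. Any two marked cubes either are nested or have disjoint interiors. A given point lies in a marked cube of generation $j$ with probability $2^{-jd}$. By the Borel--Cantelli lemma, almost surely each marked cube is contained in a maximal one. In each maximal marked cube of generation $j$ we place a centred copy of $b^{\rho_j,\kappa_j}$, and we put $b=0$ elsewhere. This is an ergodic potential with uniformly bounded derivatives of each order.

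By the ergodic theorem, the number of maximal cubes of generation $j$ per unit volume is at least $p_j^{-d}(1-\sum_{i>j}2^{-id})\ge p_j^{-d}/2$. The IDS is also the limit of the normalised Dirichlet counting functions of large cubes, see \cite{PF}. Put $\la_j=\rho_j^2$, and take $\rho_j$ so large that the error in \eqref{eq:quasi} is less than $\la_j^{-j}\|u\|/2$. Then
\[
N(\la_j+\la_j^{-j})-N(\la_j-\la_j^{-j})\gg\frac{(\rho_jR_j)^{d-2}R_j}{s_j\,p_j^d}\gg2^{-jd}\rho_j^{d-4-1/j}.
\]
If $\rho_j$ is large enough, this exceeds $\rho_j^{d-4-2/j}=\la_j^{d/2-2-1/j}$. The last statement of the theorem follows, because the increments of $\tilde N$ over these intervals are $O(\la_j^{-\infty})$. \qed

\end{document}
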